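# Moving between weights: a short proof by a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Krishna Teja proved that two comparable weights of the adjoint representation of a Kac–Moody algebra, or of a submodule of a parabolic Verma module, are joined by a chain of weights whose steps are simple roots. We derive both cases from one elementary inequality, without an invariant form and without the finite/affine/indefinite trichotomy. We also give short proofs of his three other main theorems, including the parabolic partial sum property. The inputs are the PBW theorem, $\mathfrak{sl}_2$-theory and the first properties of Kac–Moody algebras.

## 1. The theorems

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ be any complex Kac–Moody algebra, not necessarily symmetrizable. It has roots $\Delta$, simple roots $\alpha_i$, simple coroots $h_i$ and Chevalley generators $e_i,f_i$, for $i\in I$. Put $a_{ik}=\alpha_k(h_i)$. Distinct nodes $i,k$ are *adjacent* if $a_{ik}\ne0$.

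Let $\mathbb N=\{0,1,2,\dots\}$. For $J\subseteq I$ and $\beta=\sum b_i\alpha_i$, put $J^c=I\setminus J$ and

$$\operatorname{supp}\beta=\{i:b_i\neq0\},\qquad \operatorname{ht}_J\beta=\sum_{j\in J}b_j,\qquad Q_J^+=\sum_{j\in J}\mathbb N\alpha_j,$$

$$\Delta_{J,1}=\{\alpha\in\Delta:\operatorname{ht}_J\alpha=1\},\qquad C_J=\mathbb N\{\alpha\in\Delta^+:\operatorname{supp}\alpha\not\subseteq J\}.$$

Here $\mathbb NX$ is the additive monoid generated by $X$. Write $\nu\le\mu$ if $\mu-\nu\in Q_I^+$.

Fix $\lambda\in\mathfrak h^*$ and let $J_\lambda=\{i:\lambda(h_i)\in\mathbb N\}$. For a module $V$ of highest weight $\lambda$, write $v_\lambda$ for a highest weight vector, and put $\operatorname{wt}_JV=\operatorname{wt}V\cap(\lambda-Q_J^+)$.

Let $M(\lambda)$ be the Verma module and $L(\lambda)$ its simple quotient. Let $L_J(\lambda)$ be the simple module of highest weight $\lambda$ over the Levi subalgebra attached to $J$. For $J\subseteq J_\lambda$, the *parabolic Verma module* is
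$$M(\lambda,J)=M(\lambda)/N_0(\lambda,J),$$
where $N_0(\lambda,J)$ is generated by the singular vectors $f_j^{\lambda(h_j)+1}v_\lambda$, $j\in J$.

The paper [T1] has four main theorems, the last of which gives it its title. We prove all four and keep their lettering.

**Theorem A.**

1. (Parabolic partial sum property.) Let $S\subseteq I$, and let $\beta$ be a root with $n=\operatorname{ht}_S\beta\ge1$. Then $\beta=\gamma_1+\dots+\gamma_n$, where each $\gamma_t\in\Delta_{S,1}$ and each partial sum $\gamma_1+\dots+\gamma_t$ is a root.

   More generally, let $\mathcal G$ be a $Q_I^+$-graded Lie algebra over any field, generated by the spaces $\mathcal G_{\alpha_i}$, with no finiteness assumption on $I$ or on dimensions. If $n=\operatorname{ht}_S\beta\geq 1$, then $\mathcal G_\beta$ is spanned by brackets $[x_n,[\dots,[x_2,x_1]\dots]]$ of homogeneous elements of $S$-height one.

2. We have $C_J=\mathbb N\Delta_{J^c,1}$. This description is minimal: every generating set of the monoid $C_J$ contains $\Delta_{J^c,1}$. Moreover, for $J\subseteq J_\lambda$,
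$$\operatorname{wt}M(\lambda,J)=\operatorname{wt}L_J(\lambda)-\mathbb N\Delta_{J^c,1},\qquad\text{and}\qquad \operatorname{wt}L(\lambda)=\operatorname{wt}M(\lambda,J_\lambda).$$

For $J\subseteq J_\lambda$, let $E$ be the set of $\mu\in\lambda-Q^+_{J^c}$ such that no two nodes of $\operatorname{supp}(\lambda-\mu)$ are adjacent. Let $N(\lambda,J)$ be the largest submodule of $M(\lambda)$ with no weight in $E$, that is, the sum of all such submodules.

**Theorem B.** Let $J\subseteq J_\lambda$, possibly empty, and let $V=M(\lambda)/N$. Then
$$\operatorname{wt}V=\operatorname{wt}M(\lambda,J)\iff N_0(\lambda,J)\subseteq N\subseteq N(\lambda,J).$$

**Theorem C.** For every module $V$ of highest weight $\lambda$ and every $J\subseteq I$,
$$\operatorname{wt}_JV-Q^+_{J^c}\subseteq\operatorname{wt}V\iff\operatorname{wt}V=\operatorname{wt}_JV-C_J.$$
Both conditions hold when $J=J_\lambda$.

**Theorem D.** Let $V$ be the adjoint representation, or a submodule of $M(\lambda,J)$ with $J\subseteq J_\lambda$. If $\nu<\mu$ are weights of $V$, then there are weights $\nu=\mu_0<\mu_1<\dots<\mu_n=\mu$ of $V$ such that every $\mu_t-\mu_{t-1}$ is a simple root.

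## 2. Previous proofs and what is new

For semisimple $\mathfrak g$, the chain property is due to Kumar for finite-dimensional simple modules and to Khare for parabolic Verma modules [Kh, Appendix]. In finite type, the parabolic partial sum property follows from Kostant [Ko, Theorem 2.12]. The equality $\operatorname{wt}L(\lambda)=\operatorname{wt}M(\lambda,J_\lambda)$ is due to Khare [Kh] and Dhillon–Khare [DK].

The remaining statements, in the generality above, are due to Teja [T1]. Theorems A and C are presented again in [T2], and B and C in [T3]. Further weight formulas appear in [KT] and, for Borcherds algebras, in [PT]. The simplest proofs of Theorems A–D in full generality that I know of are those of [T1]. Ours differ as follows.

- **Theorem D.** In [T1] the two kinds of module have separate proofs. Each splits a Cartan submatrix into indecomposable blocks, applies Vinberg's trichotomy [Ka, Theorem 4.3], and distinguishes further cases. We replace all of this by one inequality, Lemma 1. This is the main new step.
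- **Theorem C.** The proof in [T1] needs a second spanning theorem for Lie words and an induction over tuples of roots. We need neither. We check one closure property of the set of translations that carry $\operatorname{wt}_JV$ into $\operatorname{wt}V$.
- **Theorems A(2) and B.** The proofs in [T1] quote the weight formula for $L(\lambda)$ from [DK], and the proof of B also quotes the integrable slice decomposition. Both results rest on the description of the weights of integrable modules in [Ka, §11.2]. We use instead Proposition 2, a variant of the slice decomposition that follows in a few lines from Theorem D.
- **Theorem A(1).** The inductive rewriting of Lie words in [T1] is replaced by the observation that one subspace is an ideal. This is a standard kind of argument, familiar from Lazard elimination [Bo, Ch. II, §2.9].

Two short steps are taken from earlier work and proved again here: Lemma 3, and the choice of an edge in the proof of Theorem B.

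## 3. Standard facts

**(F1)** The algebras $\mathfrak n^+$ and $\mathfrak n^-$ are generated by the $e_i$ and by the $f_i$ respectively, and $\Delta=-\Delta$. The support of a root is connected. If $a_{ik}=0$, then $[f_i,f_k]=0$. The operators $\operatorname{ad}e_i$ and $\operatorname{ad}f_i$ are locally nilpotent. See [Ka, §1.3, Lemma 1.6, §3.3, Lemma 3.5].

**(F2)** Let $V$ be a weight module over $\mathfrak h+\mathbb Ce_i+\mathbb Cf_i$ on which $e_i$ is locally nilpotent, as it is on every module in this paper. Let $\mu\in\operatorname{wt}V$ and $n=\mu(h_i)$.

- **(a)** If $n\in\mathbb N$, then $\mu-k\alpha_i\in\operatorname{wt}V$ for $0\le k\le n$.
- **(b)** Suppose a power of $f_i$ kills some nonzero $v\in V_\mu$. Then $n\in\mathbb Z$, and $\mu+k\alpha_i\in\operatorname{wt}V$ for $0\le k\le -n$.

Indeed, a vector $v$ as in (b) generates a finite-dimensional $\mathfrak{sl}_2$-module, for which both claims are classical. If there is no such $v$, then (a) is obvious.

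**(F3)** Write $\mathfrak n^-=\mathfrak u_J^-\oplus\mathfrak n_J^-$. Here $\mathfrak n_J^-$ is the sum of the negative root spaces supported in $J$, and $\mathfrak u_J^-$ is the sum of the others. By PBW, a module of highest weight $\lambda$ satisfies $V=U(\mathfrak u_J^-)U(\mathfrak n_J^-)v_\lambda$. Hence
$$\operatorname{wt}V\subseteq\operatorname{wt}_JV-C_J.\tag{1}$$

The module $M(\lambda,J)$ is parabolically induced, so PBW identifies it with $U(\mathfrak u_J^-)\otimes U(\mathfrak n_J^-)v_\lambda$. Hence
$$\operatorname{wt}M(\lambda,J)=\operatorname{wt}_JM(\lambda,J)-C_J,\qquad\text{and in particular}\qquad\operatorname{wt}M(0,J)=-C_J.\tag{2}$$

For $i\notin J$, the operator $f_i$ is injective on $M(\lambda,J)$, because $U(\mathfrak u_J^-)$ has no zero divisors. For $j\in J$, the operator $f_j$ is locally nilpotent on $M(\lambda,J)$, because a power of it kills $v_\lambda$ and $\operatorname{ad}f_j$ is locally nilpotent [Ka, Lemma 3.4].

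## 4. Proof of Theorem D

The idea is to follow the ray from $\nu$ through $\mu$ to its last point in the real cone below $\lambda$, and to evaluate a coroot there. This is a discrete maximum principle, of the kind used in Perron–Frobenius theory.

**Lemma 1.** Let $\nu<\mu\le\lambda$ and $S=\operatorname{supp}(\mu-\nu)$. Suppose that
$$\lambda(h_i)\ge0\quad\text{and}\quad\mu(h_i)\le0\le\nu(h_i)\qquad\text{for all }i\in S.$$
Then there is a nonempty $K\subseteq S$ such that each $i\in K$ has $\lambda(h_i)=0$ and is adjacent to no node of $\operatorname{supp}(\lambda-\nu)\setminus K$.

*Proof.* Write $\lambda-\mu=\sum c_k\alpha_k$ and $\mu-\nu=\sum b_k\alpha_k$. Let $t=\min_{i\in S}c_i/b_i\geq 0$, and let $K\subseteq S$ be the set where the minimum is attained. Then
$$\mu+t(\mu-\nu)=\lambda-\sum_k d_k\alpha_k,\qquad d_k=c_k-tb_k\ge0,$$
and $d_k>0$ exactly when $k\in\operatorname{supp}(\lambda-\nu)\setminus K$. For $i\in K$, evaluate at $h_i$. Since $d_i=0$ and $a_{ik}\le0$ for $k\ne i$, we get
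$$0\ \ge\ (1+t)\mu(h_i)-t\,\nu(h_i)\ =\ \lambda(h_i)+\sum_{k\ne i}|a_{ik}|\,d_k.$$
Every term on the right is nonnegative, so every term is zero. ∎

*Proof of Theorem D.* Intervals for $\le$ are finite. So it suffices to show that if no weight of $V$ lies strictly between the weights $\nu<\mu$, then $\mu-\nu$ is a simple root. Suppose it is not, and put $S=\operatorname{supp}(\mu-\nu)$. Then
$$\mu-\alpha_i\notin\operatorname{wt}V\quad\text{and}\quad\nu+\alpha_i\notin\operatorname{wt}V\qquad\text{for all }i\in S.\tag{3}$$

If $V\subseteq M(\lambda,J)$, then $S\subseteq J$ by (3), since $f_i$ is injective for $i\notin J$. If $V=\mathfrak g$, then the weight $0$ is not strictly between $\nu$ and $\mu$. Replacing $(\nu,\mu)$ by $(-\mu,-\nu)$ if necessary, we may then assume $\mu\le0$, and we set $\lambda=0$.

In both cases $\nu<\mu\le\lambda$. For each $i\in S$ we have $\lambda(h_i)\in\mathbb N$, and $f_i$ is locally nilpotent on $V$. Thus (3) and (F2) give $\mu(h_i)\le0\le\nu(h_i)$ for $i\in S$. Let $K$ be as in Lemma 1.

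If $V=\mathfrak g$, then $\operatorname{supp}\nu$ is connected, so $K=S=\operatorname{supp}\nu$. Since the $f_i$ generate $\mathfrak n^-$, we have $\nu+\alpha_i\in\Delta\cup\{0\}$ for some $i\in\operatorname{supp}\nu$. This contradicts (3).

If $V\subseteq M(\lambda,J)$, note that $M(\lambda,J)_\nu$ is spanned by monomials $f_{k_1}\cdots f_{k_r}v_\lambda$ whose set of indices is $\operatorname{supp}(\lambda-\nu)$. In such a monomial, take the rightmost factor $f_i$ with $i\in K$. It commutes with all the factors to its right. It also kills $v_\lambda$, because $i\in J$ and $\lambda(h_i)=0$. Thus $M(\lambda,J)_\nu=0$, which contradicts $\nu\in\operatorname{wt}V$. ∎

*Remark.* The paper [T1] also records the chain property for arbitrary integrable modules over semisimple $\mathfrak g$. There the known argument is already immediate: (3) and (F2) give $(\mu-\nu,\mu-\nu)\le0$, which is impossible.

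## 5. Producing weights

Call $X\subseteq\mathfrak h^*$ *$J$-closed* if $x-k\alpha_j\in X$ whenever $x\in X$, $j\in J$, $x(h_j)\in\mathbb N$ and $k\in\{0,1,\dots,x(h_j)\}$. By (F2a), the set of weights of any highest weight $\mathfrak g$-module is $J$-closed for every $J$.

**Proposition 2.** Let $J\subseteq J_\lambda$. Every $J$-closed set $X$ that contains $\lambda-Q^+_{J^c}$ contains $\operatorname{wt}M(\lambda,J)$.

*Proof.* Let $\nu=\lambda-\sum c_k\alpha_k$ be a weight of $M=M(\lambda,J)$. We use induction on $\sum c_k$. The element $\tau=\lambda-\sum_{k\notin J}c_k\alpha_k$ lies in $X$, and it is a weight of $M$ by (2). So we may assume $\nu<\tau$.

Theorem D gives $j\in J$ with $\nu+\alpha_j\in\operatorname{wt}M$. Put $r=\max(1,-\nu(h_j))$. Then $\nu+r\alpha_j\in\operatorname{wt}M$, by (F2b) if $r>1$. By induction, $\nu+r\alpha_j\in X$. Its value at $h_j$ is the integer $\nu(h_j)+2r\ge r$, so $\nu\in X$. ∎

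The next observation is due to Khare [Kh] for simple modules and to Teja [T1, Lemma 4.2] in general.

**Lemma 3.** Let $V$ have highest weight $\lambda$, let $\mu\in\operatorname{wt}V$, and let $i\notin J_\lambda\cup\operatorname{supp}(\lambda-\mu)$. Then $\mu-\mathbb N\alpha_i\subseteq\operatorname{wt}V$. Consequently,
$$\operatorname{wt}_{J_\lambda}V-Q^+_{J_\lambda^c}\subseteq\operatorname{wt}V.\tag{4}$$

*Proof.* Choose a monomial $F$ in the $f_k$, $k\ne i$, with $0\ne Fv_\lambda\in V_\mu$. Since $e_i$ commutes with $F$, for every $c\in\mathbb N$ we have
$$e_i^c\,Ff_i^cv_\lambda=c!\prod_{r=0}^{c-1}\big(\lambda(h_i)-r\big)\cdot Fv_\lambda\ne0.$$
So $Ff_i^cv_\lambda$ is a nonzero vector of weight $\mu-c\alpha_i$. To get (4), apply this to the nodes of $J_\lambda^c$ one at a time. ∎

## 6. Proofs of Theorems A, B and C

*Proof of Theorem A(1).* Grade $\mathcal G=\bigoplus_{n\ge0}\mathcal G_n$ by $S$-height, and put
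$$B=\mathcal G_0+\mathcal G_1+[\mathcal G_1,\mathcal G].$$
This subspace is clearly stable under $\operatorname{ad}\mathcal G_1$, and it is stable under $\operatorname{ad}\mathcal G_0$ by the Jacobi identity. Since $\mathcal G_0+\mathcal G_1$ generates $\mathcal G$, the subspace $B$ is an ideal containing the generators. So $B=\mathcal G$, which means that
$$\mathcal G_n=[\mathcal G_1,\mathcal G_{n-1}]\qquad(n\ge2).$$
Iterating gives the spanning statement. For the statement on roots, take $\mathcal G=\mathfrak n^+$ and a nonzero bracket $[x_n,[\dots,[x_2,x_1]\dots]]\in\mathfrak g_\beta$ of this form. Its inner brackets are nonzero, so their degrees are roots. ∎

*Proof of Theorem A(2).* Part (1) with $S=J^c$ gives $C_J=\mathbb N\Delta_{J^c,1}$. Every nonzero element of $C_J$ has positive $J^c$-height. So no element of $\Delta_{J^c,1}$ is a sum of two nonzero elements of $C_J$, which proves minimality.

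The module $L_J(\lambda)$ is a quotient of $U(\mathfrak n_J^-)v_\lambda\subseteq M(\lambda,J)$, so $\operatorname{wt}L_J(\lambda)\subseteq\operatorname{wt}_JM(\lambda,J)$. For the reverse inclusion, apply Proposition 2 to the union of $\operatorname{wt}L_J(\lambda)$ and the complement of $\lambda+\sum_{j\in J}\mathbb Z\alpha_j$. This union is $J$-closed by (F2a). Now (2) gives the formula for $\operatorname{wt}M(\lambda,J)$.

Finally, $L(\lambda)$ is a quotient of $M(\lambda,J_\lambda)$, and $\operatorname{wt}L(\lambda)\supseteq\lambda-Q^+_{J_\lambda^c}$ by (4). By Proposition 2, the two modules have the same weights. ∎

*Proof of Theorem B.* If $\mu\le\lambda$ and no two nodes of $\operatorname{supp}(\lambda-\mu)$ are adjacent, then $\dim M(\lambda)_\mu=1$, because the relevant $f_i$ commute. Therefore:

- $N\subseteq N(\lambda,J)$ if and only if $E\subseteq\operatorname{wt}V$.
- $N_0(\lambda,J)\subseteq N$ if and only if $\lambda-(\lambda(h_j)+1)\alpha_j\notin\operatorname{wt}V$ for all $j\in J$.

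Both conditions depend only on $\operatorname{wt}V$, and both hold for $V=M(\lambda,J)$. This proves the forward implication.

Conversely, assume both conditions. Then $V$ is a nonzero quotient of $M(\lambda,J)$. By Proposition 2, it suffices to show that every $\mu=\lambda-\sum c_k\alpha_k$ in $\lambda-Q^+_{J^c}$ is a weight of $V$. We use induction on $\sum c_k$, following the proof of [T1, Proposition 2.7].

If $\mu\in E$, we are done. Otherwise there are adjacent nodes $i,k$ with $0<c_i\le c_k$. By induction, $\mu'=\mu+c_i\alpha_i$ is a weight. If $i\notin J_\lambda$, then $\mu$ is a weight by Lemma 3. If $i\in J_\lambda$, then the integer
$$\mu'(h_i)=\lambda(h_i)+\sum_{l\ne i}|a_{il}|\,c_l$$
is at least $c_k\ge c_i$, so $\mu$ is a weight by (F2a). ∎

*Proof of Theorem C.* The implication from right to left holds because $Q^+_{J^c}\subseteq C_J$. For $J=J_\lambda$, the left condition is (4). It remains to prove the implication from left to right. Put $Y=\operatorname{wt}_JV$ and
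$$X=\{x\in\mathfrak h^*:Y+x\subseteq\operatorname{wt}V\}.$$
By hypothesis, $X\supseteq-Q^+_{J^c}$. We claim that $X$ is $J$-closed. Granting this, Proposition 2 with highest weight $0$ gives $X\supseteq\operatorname{wt}M(0,J)=-C_J$. So $Y-C_J\subseteq\operatorname{wt}V$, and (1) gives equality.

To prove the claim, let $x\in X$ and $j\in J$ with $x(h_j)\in\mathbb N$. Let $k\in\{0,\dots,x(h_j)\}$ and $y\in Y$. We must show that $y+x-k\alpha_j\in\operatorname{wt}V$. This is clear if $y-k\alpha_j\in Y$.

Otherwise $f_j^kV_y=0$. By (F2b), $y(h_j)$ is an integer, and $y'=y+r\alpha_j$ lies in $Y$ for $r=\max(0,-y(h_j))$. Since $y'(h_j)\ge r$, the weight $y'+x$ of $V$ takes an integer value of at least $r+k$ at $h_j$. By (F2a),
$$y+x-k\alpha_j=(y'+x)-(r+k)\alpha_j\in\operatorname{wt}V.\qquad∎$$

The chain property of Theorem D depends only on the set of weights. So, as in [T1], it also holds for every $L(\lambda)$ and for every module satisfying the conditions of Theorem B. Khare's question of whether it holds for all highest weight modules [T1, Question 2] is not addressed here.
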